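\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[An order proof of the strong law for the Karcher mean]{An order comparison proof of the strong law of large numbers for the $L^1$-Karcher mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and P\'alfia proved that the inductive geometric means of an integrable i.i.d.\ sequence of positive operators on a Hilbert space converge almost surely to the Karcher mean in the Thompson metric. Their argument passes through nonlinear resolvents, an evolution semigroup, a deterministic ``nodice'' theorem and Wasserstein approximation. We give a short direct proof. A suitably shifted sequence of arithmetic averages is a subsolution of the recursion that defines the inductive means, so monotonicity of the two-variable geometric mean reduces the theorem to the classical strong law. The same argument gives the nodice theorem and a pointwise ergodic theorem. No property of the Karcher mean is assumed: its existence and uniqueness are derived along the way.
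\end{abstract}

\maketitle

\section{Inductive means of positive operators}

Fix a Hilbert space $\mathcal{H}$ of any dimension. We write $\mathbb{S}$ for the Banach space of bounded self-adjoint operators on $\mathcal{H}$, with the Loewner order $\leq$, and $\mathbb{P}$ for the open cone of its positive invertible elements. For $A,B\in\mathbb{P}$ and $t\in[0,1]$, the Thompson metric, the weighted geometric mean and the relative operator entropy are
\begin{align*}
d_\infty(A,B)&:=\|\log(A^{-1/2}BA^{-1/2})\|,\\
A\#_tB&:=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},\\
\log_AB&:=A^{1/2}\log(A^{-1/2}BA^{-1/2})A^{1/2}.
\end{align*}
The \emph{inductive means} of a sequence $Y_n\in\mathbb{P}$ are
\begin{equation}\label{eq:inductive}
S_1:=Y_1,\qquad S_{n+1}:=S_n\#_{\frac{1}{n+1}}Y_{n+1}.
\end{equation}

For matrices, the curves $t\mapsto A\#_tB$ are the geodesics of the Riemannian trace metric, which is $\mathrm{CAT}(0)$. Sturm \cite{sturm} showed that in a complete $\mathrm{CAT}(0)$ space the inductive means of bounded i.i.d.\ variables converge almost surely to the barycenter of their law, and Yokota \cite{yokota} weakened boundedness to integrability. Holbrook \cite{holbrook} found a deterministic counterpart, the ``nodice'' theorem, in which $Y_n$ runs cyclically through finitely many matrices.

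In infinite dimensions there is no trace metric on $\mathbb{P}$. The barycenter of a probability measure $\mu$ is then the \emph{Karcher mean} $\Lambda(\mu)$, the unique solution $X\in\mathbb{P}$ of the \emph{Karcher equation} $\int_{\mathbb{P}}\log_XA\,d\mu(A)=0$, or equivalently of
\begin{equation}\label{eq:karcher}
K_\mu(X):=\int_{\mathbb{P}}\log(X^{-1/2}AX^{-1/2})\,d\mu(A)=0.
\end{equation}
Unique solvability is due to Lawson--Lim \cite{lawsonlim} for finitely supported measures, to P\'alfia \cite{palfia} for bounded support, and to Lim--P\'alfia \cite{lpODE} for measures with a finite first moment; see also \cite{lawson}.

Lim and P\'alfia \cite{lpSLLN} proved that both the $L^1$ strong law and the nodice theorem survive in this setting. They estimate iterates of a nonlinear resolvent, construct the associated semigroup, and use second order expansions to compare blocks of steps of \eqref{eq:inductive} with resolvent steps. Truncation and Wasserstein convergence of empirical measures then handle the random case. L\'eka and P\'alfia \cite{leka1,leka2} extended the theory to generalized operator means; the recent proof in \cite{leka2} again uses resolvents, blocks and optimal transport. Antezana, Ghiglioni, Lim and P\'alfia \cite{aglp} obtained a version for orbits of totally ergodic maps.

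In this paper we prove the two theorems of \cite{lpSLLN} by an order comparison. Suppose that $\log Y_1$ has a positive invertible expectation. From arithmetic averages we write down operators $B_n\to I$ such that
\begin{equation*}
B_{n+1}\leq B_n\#_{\frac{1}{n+1}}Y_{n+1}
\end{equation*}
for large $n$. This rests on the inequality $x^t\geq1+t\log x$, which holds for all $x>0$, so there is no Taylor remainder and unbounded samples need no separate treatment. Monotonicity then gives $S_n\geq c^{1/n}B_n$ for some $c>0$. Scaling, congruence and inversion turn this lower bound into
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}d_\infty(S_n,X)\leq\|K_\mu(X)\|\quad\text{almost surely}
\end{equation}
for each $X\in\mathbb{P}$. The strong law is the case $X=\Lambda(\mu)$.

Several ingredients have precedents. Trapping a recursion between sequences built from averaged noise is a known device in stochastic approximation, see Tsitsiklis \cite{tsitsiklis} and Wainwright \cite{wainwright}. L\'eka and P\'alfia \cite{leka2} use the order to prove that their iterates are bounded, and they use integrable suprema over small balls, as we do. Our lower bound is an analogue for inductive means of Yamazaki's theorem \cite{yamazaki} that $\sum_iw_i\log A_i\geq0$ implies $\Lambda(\sum_iw_i\delta_{A_i})\geq I$. Bounds for the distance to the mean by the residual of its equation are obtained from contractive flows in \cite{leka1}; see \cite[Section 2]{leka2}. None of these results is used below.

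In section 2 we list the standard facts that we need. Section 3 proves \eqref{eq:main} and contains the whole convergence argument. In section 4 we combine \eqref{eq:main} with the power means of \cite{lpPower} to reprove that $\Lambda(\mu)$ is well defined; a reader who takes this for granted may skip that section. In section 5 we read off the limit theorems.

\section{Preliminaries on order and averages}

The metric $d_\infty$ is complete and induces the norm topology on $\mathbb{P}$ \cite{thompson}. By the spectral theorem,
\begin{equation}\label{eq:order}
d_\infty(A,B)\leq r\quad\Longleftrightarrow\quad e^{-r}A\leq B\leq e^rA.
\end{equation}
The map $(A,B)\mapsto\log_AB$ is norm continuous, and $\|\log_AB\|\leq\|A\|\,d_\infty(A,B)$. We use three well-known properties of the two-variable mean, see \cite{kuboando,lawsonlim}.
\begin{itemize}
\item[(G1)] $A\#_tB$ is monotone in $A$ and in $B$, and $(cA)\#_tB=c^{1-t}(A\#_tB)$ for $c>0$.
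\item[(G2)] If $\Phi(A)=A^{-1}$, or $\Phi(A)=GAG^*$ with $G$ invertible, then $\Phi$ is a $d_\infty$-isometry of $\mathbb{P}$ and $\Phi(A\#_tB)=\Phi(A)\#_t\Phi(B)$.
\item[(G3)] $A\#_tB\geq A+t\log_AB$.
\end{itemize}
Monotonicity is the Loewner--Heinz inequality together with $A\#_tB=B\#_{1-t}A$. For (G3), apply $x^t\geq1+t\log x$ to $A^{-1/2}BA^{-1/2}$ and multiply on both sides by $A^{1/2}$.

Let $\mathcal{P}^1(\mathbb{P})$ be the set of Borel probability measures $\mu$ on $\mathbb{P}$ that are concentrated on a closed separable set and integrate $d_\infty(I,A)=\|\log A\|$. On a metric space the first condition is equivalent to $\tau$-additivity, so this is the class considered in \cite{lpSLLN}. For such $\mu$, every continuous $f:\mathbb{P}\to\mathbb{S}$ with $\int\|f\|\,d\mu<\infty$ is Bochner integrable. In particular $K_\mu(X)$ is defined for all $X\in\mathbb{P}$, since its integrand has norm $d_\infty(X,A)\leq d_\infty(X,I)+\|\log A\|$. By this bound and dominated convergence, $K_\mu$ is continuous.

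Independence will enter only through the following property.

\begin{definition}\label{D:sample}
A sequence $Y_n$ of $\mathbb{P}$-valued random variables \emph{samples} $\mu\in\mathcal{P}^1(\mathbb{P})$ if, for each $\mu$-integrable Borel function $f:\mathbb{P}\to\mathbb{R}$,
\begin{equation}\label{eq:lln}
\frac1n\sum_{i=1}^nf(Y_i)\to\int_{\mathbb{P}}f\,d\mu\quad\text{almost surely.}
\end{equation}
The null set may depend on $f$.
\end{definition}

Kolmogorov's strong law says that an i.i.d.\ sequence with law $\mu$ samples $\mu$. The passage to vector-valued $f$ is classical \cite{mourier}, and we recall it.

\begin{lemma}\label{L:linear}
If $Y_n$ samples $\mu$, then \eqref{eq:lln} holds in norm for each continuous $f:\mathbb{P}\to\mathbb{S}$ with $\int\|f\|\,d\mu<\infty$.
\end{lemma}
\begin{proof}
Given $\epsilon>0$, take a simple Borel function $g$ with $\int\|f-g\|\,d\mu<\epsilon$. Applying \eqref{eq:lln} to the indicators of the level sets of $g$ and to $\|f-g\|$, we get $\limsup_n\|\frac1n\sum_{i=1}^nf(Y_i)-\int f\,d\mu\|\leq2\epsilon$ almost surely. Let $\epsilon\to0$ along a sequence.
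\end{proof}

\section{Order bounds through arithmetic averages}

In this section $\mu\in\mathcal{P}^1(\mathbb{P})$, the sequence $Y_n$ samples $\mu$, and $S_n$ is given by \eqref{eq:inductive}.

\begin{lemma}[Lower bound]\label{L:lower}
Suppose that $\int_{\mathbb{P}}\log A\,d\mu(A)\in\mathbb{P}$, and let $\epsilon>0$. Then almost surely $S_n\geq e^{-\epsilon}I$ for all large $n$.
\end{lemma}
\begin{proof}
For $0<\delta\leq\frac12$ put
\begin{equation*}
h_\delta(A):=\sup\{\|\log_BA-\log A\|:B\in\mathbb{S},\ \|B-I\|\leq\delta\}.
\end{equation*}
As a supremum of continuous functions, $h_\delta$ is lower semicontinuous, hence Borel. Each $B$ in the supremum satisfies $\|\log_BA\|\leq\frac32(\log2+\|\log A\|)$, so $h_\delta(A)\leq3(1+\|\log A\|)$. Also $h_\delta(A)\to0$ as $\delta\to0$, by continuity of $B\mapsto\log_BA$ at $I$. By dominated convergence we can therefore fix $\delta$ such that
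\begin{equation*}
M:=\int_{\mathbb{P}}\bigl(\log A-h_\delta(A)I\bigr)\,d\mu(A)\in\mathbb{P}.
\end{equation*}
Define
\begin{equation*}
Z_n:=\log Y_n-h_\delta(Y_n)I,\qquad M_n:=\frac1n\sum_{i=1}^nZ_i,\qquad B_n:=I+M_n-M.
\end{equation*}
By Lemma~\ref{L:linear} for $\log$ and \eqref{eq:lln} for $h_\delta$, we have $M_n\to M$ almost surely. Fix an outcome for which this holds. Then $B_n\to I$, and there is an $m$ such that $M_n\geq0$ and $\|B_n-I\|\leq\delta$ for all $n\geq m$.

For $n\geq m$ the definition of $h_\delta$ gives $Z_{n+1}\leq\log_{B_n}Y_{n+1}$. Using $M_n\geq0$ and then (G3), we obtain
\begin{equation}\label{eq:sub}
B_{n+1}=B_n+\frac{Z_{n+1}-M_n}{n+1}\leq B_n+\frac{\log_{B_n}Y_{n+1}}{n+1}\leq B_n\#_{\frac1{n+1}}Y_{n+1}.
\end{equation}
Choose $c>0$ with $S_m\geq c^{1/m}B_m$. If $S_n\geq c^{1/n}B_n$ for some $n\geq m$, then by (G1) and \eqref{eq:sub}
\begin{equation*}
S_{n+1}\geq(c^{1/n}B_n)\#_{\frac1{n+1}}Y_{n+1}=c^{1/(n+1)}\bigl(B_n\#_{\frac1{n+1}}Y_{n+1}\bigr)\geq c^{1/(n+1)}B_{n+1}.
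\end{equation*}
So $S_n\geq c^{1/n}B_n$ for all $n\geq m$, and the right side tends to $I$ in norm.
\end{proof}

The symmetries (G2) now give a two-sided bound around any point.

\begin{proposition}\label{P:main}
For each $X\in\mathbb{P}$, almost surely
\begin{equation*}
\limsup_{n\to\infty}d_\infty(S_n,X)\leq\|K_\mu(X)\|.
\end{equation*}
\end{proposition}
\begin{proof}
Let $\epsilon>0$ and $r:=\|K_\mu(X)\|+\epsilon$, and consider the two maps
\begin{equation*}
\Phi_\pm(A):=e^r(X^{-1/2}AX^{-1/2})^{\pm1}.
\end{equation*}
Each is a composition of maps from (G2). Hence the image of $\mu$ under $\Phi_\pm$ lies in $\mathcal{P}^1(\mathbb{P})$, and the sequence $\Phi_\pm(Y_n)$, which samples it, has inductive means $\Phi_\pm(S_n)$. Moreover
\begin{equation*}
\int_{\mathbb{P}}\log\Phi_\pm(A)\,d\mu(A)=rI\pm K_\mu(X)\geq\epsilon I.
\end{equation*}
By Lemma~\ref{L:lower}, almost surely $\Phi_\pm(S_n)\geq e^{-\epsilon}I$ for both signs and all large $n$. These two inequalities say that
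\begin{equation*}
e^{-r-\epsilon}I\leq X^{-1/2}S_nX^{-1/2}\leq e^{r+\epsilon}I,
\end{equation*}
that is, $d_\infty(S_n,X)\leq\|K_\mu(X)\|+2\epsilon$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Existence and uniqueness of $\Lambda$ on $\mathcal{P}^1(\mathbb{P})$}

The results of this section are known \cite{lpODE,lawson}. We prove them so that nothing depends on the earlier theory of $\Lambda$. Proposition~\ref{P:main} reduces the task to finding approximate solutions of \eqref{eq:karcher}, and these come from the fixed point construction of the power means \cite{lpPower,lawsonlim,palfia}. Note first that \eqref{eq:order} and the operator monotonicity of $\log$ give
\begin{equation}\label{eq:emi}
\|\log(X^{-1/2}AX^{-1/2})-\log(X^{-1/2}BX^{-1/2})\|\leq d_\infty(A,B)
\end{equation}
for all $X,A,B\in\mathbb{P}$.

\begin{lemma}\label{L:approx}
For every $\mu\in\mathcal{P}^1(\mathbb{P})$ we have $\inf_{X\in\mathbb{P}}\|K_\mu(X)\|=0$.
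\end{lemma}
\begin{proof}
Let $R\geq2$, $t:=R^{-3}$ and $D:=\{A\in\mathbb{P}:e^{-R}I\leq A\leq e^RI\}$. Write $A':=A$ if $A\in D$ and $A':=I$ otherwise. By (G1), the map
\begin{equation*}
F(X):=\int_{\mathbb{P}}X\#_tA'\,d\mu(A)
\end{equation*}
sends the closed $d_\infty$-ball $D$ into itself, and $X_1\leq e^sX_2$ implies $F(X_1)\leq e^{(1-t)s}F(X_2)$. So $F$ is a strict contraction by \eqref{eq:order}, and it has a fixed point $X\in D$.

Put $L(A):=\log(X^{-1/2}A'X^{-1/2})$. Then $\|L\|\leq2R$, and $F(X)=X$ reads $\int e^{tL}\,d\mu=I$. Since $2Rt\leq1$ and $|e^s-1-s|\leq s^2$ for $|s|\leq1$,
\begin{equation*}
\left\|\int_{\mathbb{P}}L\,d\mu\right\|=\frac1t\left\|\int_{\mathbb{P}}(e^{tL}-I-tL)\,d\mu\right\|\leq4R^2t=\frac4R.
\end{equation*}
By \eqref{eq:emi} it follows that $\|K_\mu(X)\|\leq\frac4R+\int_{\mathbb{P}\setminus D}\|\log A\|\,d\mu(A)$, and this bound tends to $0$ as $R\to\infty$.
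\end{proof}

\begin{theorem}[cf. \cite{lpODE}]\label{T:exists}
For every $\mu\in\mathcal{P}^1(\mathbb{P})$ there is exactly one $\Lambda(\mu)\in\mathbb{P}$ with $K_\mu(\Lambda(\mu))=0$.
\end{theorem}
\begin{proof}
Take any i.i.d.\ sequence with law $\mu$ and apply Proposition~\ref{P:main} at two points $U,V\in\mathbb{P}$. The triangle inequality gives the deterministic estimate
\begin{equation}\label{eq:two}
d_\infty(U,V)\leq\|K_\mu(U)\|+\|K_\mu(V)\|,
\end{equation}
which proves uniqueness. By Lemma~\ref{L:approx} there are $X_j\in\mathbb{P}$ with $K_\mu(X_j)\to0$. They form a Cauchy sequence by \eqref{eq:two}, and their limit is a zero of the continuous map $K_\mu$.
\end{proof}

In \cite{lpSLLN} the mean is first introduced by extension from finitely supported measures in the $L^1$-Wasserstein metric $W_1$. This yields the same $\Lambda$. Indeed, for $\mu,\nu\in\mathcal{P}^1(\mathbb{P})$ and $X=\Lambda(\nu)$, using \eqref{eq:two} and then integrating \eqref{eq:emi} against couplings of $\mu$ and $\nu$, we get
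\begin{equation*}
d_\infty(\Lambda(\mu),\Lambda(\nu))\leq\|K_\mu(X)-K_\nu(X)\|\leq W_1(\mu,\nu).
\end{equation*}

\section{Convergence of stochastic and deterministic inductive means}

We arrive at the main theorem of \cite{lpSLLN}. Convergence in $d_\infty$ below is equivalent to convergence in the operator norm.

\begin{theorem}[Strong law of large numbers]\label{T:slln}
If $Y_n$ are i.i.d.\ with law $\mu\in\mathcal{P}^1(\mathbb{P})$, then their inductive means \eqref{eq:inductive} satisfy $d_\infty(S_n,\Lambda(\mu))\to0$ almost surely.
\end{theorem}
\begin{proof}
The sequence $Y_n$ samples $\mu$ by Kolmogorov's strong law. Apply Proposition~\ref{P:main} with $X=\Lambda(\mu)$, for which $K_\mu(X)=0$.
\end{proof}

The same proof applies to every sequence that samples $\mu$. In particular it gives the deterministic theorem of \cite{lpSLLN}.

\begin{theorem}[Nodice]\label{T:nodice}
For $A_1,\dots,A_k\in\mathbb{P}$, the inductive means of the periodic sequence $A_1,\dots,A_k,A_1,\dots,A_k,\dots$ converge in $d_\infty$ to $\Lambda(\mu)$, where $\mu=\frac1k\sum_{i=1}^k\delta_{A_i}$.
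\end{theorem}
\begin{proof}
The averages of a periodic real sequence tend to its average over one period. So \eqref{eq:lln} holds, and Proposition~\ref{P:main} applies with $X=\Lambda(\mu)$.
\end{proof}

It also gives the pointwise ergodic theorem, which is stated in \cite{aglp} for totally ergodic maps.

\begin{theorem}[Ergodic theorem]\label{T:ergodic}
Let $T$ be an ergodic measure preserving map of a probability space $\Omega$, and let $Y:\Omega\to\mathbb{P}$ have law $\mu\in\mathcal{P}^1(\mathbb{P})$. Then the inductive means of $Y_n:=Y\circ T^{n-1}$ converge to $\Lambda(\mu)$ in $d_\infty$ almost surely.
\end{theorem}
\begin{proof}
Here \eqref{eq:lln} is Birkhoff's theorem, and Proposition~\ref{P:main} applies with $X=\Lambda(\mu)$.
\end{proof}

\end{document}
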